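\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Lap}{\mathbf{\Delta}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of congruences for reflective modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Wang--Williams congruences for reflective modular forms on $\Orth(n,2)$ by applying the Laplace operator of the vector space that contains the isotropic cone.
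\end{abstract}

\maketitle

\section{Introduction}

Kikuta, Kodama and Nagaoka \cite{KKN} discovered that Igusa's cusp form $\Phi_{35}=\sum_T a(T)e^{2\pi i\mathrm{Tr}(TZ)}$ of degree two, scaled to have coprime integral coefficients, satisfies
\begin{equation}\label{eq:igusa}
\det(T)\,a(T)\equiv 0 \pmod{23}\quad\text{for all } T.
\end{equation}
Congruences of the same shape are known for Hermitian modular forms \cite{KN,NT} and for Siegel modular forms of higher degree \cite{BKN}. Forms that satisfy them are said to be \emph{singular modulo $p$}.

Wang and Williams \cite{WW} traced \eqref{eq:igusa} to the fact that $\Phi_{35}$ is a product of two reflective modular forms. Their main result \cite[Proposition 3.3]{WW} states that two reflective forms $F,G$ on $\Orth(n,2)$ with simple and disjoint zeros satisfy a bilinear differential equation, provided that there are no modular forms of weight two. Reducing the equation modulo suitable primes gives congruences for $F$, $G$ and $FG$. Their proof shows that the Rankin--Cohen bracket of $F$ and $G$, divided by $FG$, is holomorphic of weight two. It rests on the covariance of the bracket under the real orthogonal group, for which they refer to Choie--Kim \cite{CK} and to \cite[Lemma 2.4]{Wil}. The latter lemma computes, generator by generator, how the Laplace operator of a tube domain transforms. They then move each zero of $FG$ to a coordinate hyperplane and compare Taylor series there.

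We keep their weight two quotient, but we need no generators, transformation formulas or Taylor series. A modular form is a homogeneous function on a piece of a quadric cone $Q=0$ in $\CC^{n+2}$. We extend it off the cone and use the Laplace operator $\Box$ of $\CC^{n+2}$, whose invariance is evident. The only calculation left is the product rule for $\Box(Qh)$. The quotient is holomorphic because a function that is even under a reflection cannot have a simple pole on the mirror.

Extending off the cone is a standard device of conformal geometry, due to Dirac \cite{Dir} and developed in \cite{GJMS}. In that subject the brackets are known as Ovsienko--Redou operators \cite{OR}, and Lemma \ref{lem:bracket} below is the flat, second-order case of their construction by Case, Lin and Yuan \cite{CLY}, carried over to holomorphic functions. We prove it in full.

In \S\ref{sec:background} we fix notation and definitions. The main theorem is stated and proved in \S\ref{sec:proof} and illustrated in \S\ref{sec:examples}. The last section is a supplement on which the main theorem does not depend. There the same product rule gives the remaining congruences \cite[Theorems 5.1 and 5.3]{WW}, without the structure theorems for rings of modular forms used in their original proofs.

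\section{Reflective forms and Fourier series modulo primes}\label{sec:background}

Throughout, $L$ is an even lattice of signature $(n,2)$, $n\ge3$, with bilinear form $\latt{-,-}$, quadratic form $Q(X)=\frac12\latt{X,X}$ and dual $L'$. Put $L_\CC=L\otimes\CC$. Let $\cA$ be one of the two components of
$$
\{X\in L_\CC:\ Q(X)=0,\ \latt{X,\overline X}<0\},
$$
and let $\Gamma$ be a subgroup of finite index in the stabilizer $\Orth^+(L)$ of $\cA$ in $\Orth(L)$. A \emph{modular form} of weight $k\in\ZZ$ and character $\chi$ is a holomorphic function $F$ on $\cA$ that is homogeneous of degree $-k$ and satisfies $F\circ\gamma=\chi(\gamma)F$ for $\gamma\in\Gamma$. Since $n\geq 3$, no condition is imposed at the cusps.

\begin{definition}
A \emph{mirror} of $\Gamma$ is a divisor $r^\perp=\{X\in\cA:\latt{X,r}=0\}$ such that the reflection $\sigma_r(X)=X-\latt{X,r}r/Q(r)$ belongs to $\Gamma$. A non-constant modular form is \emph{reflective} if its zero set is a union of mirrors. Two forms have \emph{disjoint zeros} if their divisors have no common component.
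\end{definition}

A cusp is given by a primitive isotropic vector $c\in L$ and a vector $c'\in L'$ with $\latt{c,c'}=1$. Put $K=\{v\in L:\latt{v,c}=\latt{v,c'}=0\}$ and $\tilde c=c'-Q(c')c$. We use the coordinates
\begin{equation}\label{eq:coordinates}
X=xc+y\tilde c+Z,\qquad Q(X)=xy+Q(Z)\qquad (x,y\in\CC,\ Z\in K\otimes\CC).
\end{equation}
The coordinate $y=\latt{X,c}$ has no zeros on $\cA$, because the orthogonal complement of a negative-definite plane is positive-definite. The slice $y=1$ of $\cA$ is parametrized by $Z$, which runs through a tube domain $\HH=K\otimes\RR+iC$ over an open cone $C$. On this slice a modular form has an absolutely convergent expansion
$$
F(Z)=\sum_{\lambda}a_F(\lambda)e^{2\pi i\latt{\lambda,Z}},
$$
with $\lambda$ in a lattice in $K\otimes\QQ$. Let $D_F$ be the least common denominator of the numbers $Q(\lambda)$ with $a_F(\lambda)\neq0$. If $z_1,\dots,z_n$ are linear coordinates on $K\otimes\CC$ with inverse Gram matrix $(s^{ij})$, we set
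$$
\Lap=\frac1{8\pi^2}\sum_{i,j}s^{ij}\frac{\partial^2}{\partial z_i\partial z_j},\qquad\text{so that}\qquad
\Lap F=-\sum_\lambda Q(\lambda)a_F(\lambda)e^{2\pi i\latt{\lambda,Z}}.
$$

\begin{definition}\label{def:singular}
Suppose that the non-constant form $F$ has integral Fourier coefficients and that $p\nmid D_F$, so that $\Lap F$ has $p$-integral coefficients. Then $F$ is \emph{singular modulo} the prime $p$ if $\Lap F\equiv0\pmod p$, that is, if $p\mid a_F(\lambda)$ whenever $Q(\lambda)\not\equiv0\pmod p$.
\end{definition}

We will cancel factors in congruences by the following version of Gauss's lemma.

\begin{lemma}\label{lem:gauss}
Let $F_1,F_2$ be Fourier series as above with integral coefficients. If neither vanishes modulo $p$, then $F_1F_2$ does not vanish modulo $p$.
\end{lemma}

\begin{proof}
Choose $Y\in C$ such that $\lambda\mapsto\latt{\lambda,Y}$ is injective on $K\otimes\QQ$. Convergence at $iY$ forces each series to have only finitely many terms with $\latt{\lambda,Y}$ below any given bound. So among the $\lambda$ with $p\nmid a_{F_j}(\lambda)$ there is one, $\lambda_j$, that minimizes $\latt{\lambda,Y}$. The coefficient of $F_1F_2$ at $\lambda_1+\lambda_2$ is congruent to $a_{F_1}(\lambda_1)a_{F_2}(\lambda_2)$.
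\end{proof}

\section{The differential equation and the congruences}\label{sec:proof}

Take linear coordinates $X_1,\dots,X_{n+2}$ on $L_\CC$ with inverse Gram matrix $(t^{ij})$, and put
$$
\Box=\frac12\sum_{i,j}t^{ij}\partial_i\partial_j .
$$
This operator does not depend on the coordinates, so it commutes with $\Orth(L)$. We have $\Box Q=\frac{n+2}2$ and $\sum_i t^{ij}\partial_iQ=X_j$. For $h$ homogeneous of degree $-m-2$, the product rule and Euler's identity give $\Box(Qh)=Q\,\Box h+\frac{n+2}{2}h-(m+2)h$. Thus
\begin{equation}\label{eq:key}
\Box(Qh)=\Big(\frac n2-1-m\Big)h\quad\text{on }\cA.
\end{equation}

Let $F$ and $G$ be modular forms of weights $k,\ell$ and characters $\chi_F,\chi_G$. For $m=k,\ \ell,\ k+\ell$, the factor in \eqref{eq:key} is respectively
$$
\alpha=\frac n2-1-k,\qquad \beta=\frac n2-1-\ell,\qquad \delta=\frac n2-1-k-\ell.
$$
An \emph{extension} of $F$ is a holomorphic function on a $\CC^\times$-stable neighborhood of $\cA$ in $L_\CC$ that is homogeneous of degree $-k$ and restricts to $F$. Every cusp provides one, namely
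\begin{equation}\label{eq:extension}
f(xc+y\tilde c+Z)=y^{-k}F(Z/y).
\end{equation}

\begin{lemma}\label{lem:bracket}
For extensions $f$ of $F$ and $g$ of $G$, the function
$$
B(f,g)=\big(\alpha\beta\,\Box(fg)-\beta\delta\,g\,\Box f-\alpha\delta\,f\,\Box g\big)\big|_{\cA}
$$
depends only on $F$ and $G$. It is a modular form of weight $k+\ell+2$ and character $\chi_F\chi_G$.
\end{lemma}

\begin{proof}
Since $dQ$ has no zeros on $\cA$, two extensions of $F$ differ near $\cA$ by $Qh$, with $h$ holomorphic and homogeneous of degree $-k-2$. Applying \eqref{eq:key} to $hg$ and to $h$, we get
$$
B(Qh,g)=\alpha\beta\cdot\delta hg-\beta\delta\cdot\alpha hg-0=0.
$$
So the choice of $f$ is irrelevant, and by symmetry so is that of $g$. For $\gamma\in\Gamma$, the functions $\chi_F(\gamma)^{-1}f\circ\gamma$ and $\chi_G(\gamma)^{-1}g\circ\gamma$ are again extensions of $F$ and $G$. Hence
$$
B(f,g)\circ\gamma=B(f\circ\gamma,g\circ\gamma)=\chi_F(\gamma)\chi_G(\gamma)B(f,g).
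$$
Finally, $\Box$ lowers degrees by two.
\end{proof}

We can now prove \cite[Proposition 3.3]{WW}, together with the refinement stated after it. The congruences refer to the situation in which Definition \ref{def:singular} applies to the three forms involved: $F$ and $G$ have integral coefficients and $p\nmid D_FD_GD_{FG}$. This convention is implicit in \cite{WW}, and the differential equation does not need it. We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$, and say that $p$ divides $a\in\QQ$ if $v_p(a)>0$.

\begin{theorem}[Wang--Williams]\label{thm:main}
Assume that every modular form of weight two and trivial character for $\Gamma$ is zero. If $F$ and $G$ are reflective forms for $\Gamma$ of weights $k$ and $\ell$ whose zeros are simple and disjoint, then at every cusp
\begin{equation}\label{eq:main}
\alpha\beta\,\Lap(FG)=\beta\delta\,G\,\Lap F+\alpha\delta\,F\,\Lap G.
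\end{equation}
Consequently:
\begin{enumerate}
\item if $p$ divides $\alpha$ but neither $\ell$ nor $\beta$, then $F$ is singular modulo $p$;
\item if $p$ divides $\beta$ but neither $k$ nor $\alpha$, then $G$ is singular modulo $p$;
\item if $p$ divides $\delta$ but neither $k$ nor $\ell$, then $FG$ is singular modulo $p$.
\end{enumerate}
More generally, if one of $\alpha,\beta,\delta$ has larger $p$-adic valuation than the other two, then the corresponding form $F$, $G$ or $FG$ is singular modulo $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bracket}, $H=B(f,g)/(FG)$ is $\Gamma$-invariant and homogeneous of degree $-2$. Its only possible poles are simple poles along mirrors. Near a general point of a mirror $r^\perp$, with local equation $\latt{X,r}$, the function $\latt{X,r}H(X)$ is therefore holomorphic. It is odd under $\sigma_r$, so it vanishes on $r^\perp$. Thus $H$ has no poles. It is a modular form of weight two with trivial character, and so $B(f,g)=0$.

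In the coordinates \eqref{eq:coordinates} we have $\Box=\partial_x\partial_y+4\pi^2\Lap$. Choose $f$ and $g$ as in \eqref{eq:extension}. They do not depend on $x$, so on the slice $y=1$ the equation $B(f,g)=0$ is \eqref{eq:main}.

If $v_p(\delta)>\max(v_p(\alpha),v_p(\beta))$, then $\alpha\beta\ne0$ and
$$
\Lap(FG)=\frac\delta\alpha\,G\,\Lap F+\frac\delta\beta\,F\,\Lap G\equiv0\pmod p.
$$
If $v_p(\alpha)>\max(v_p(\beta),v_p(\delta))$, we first divide $G$ by the greatest common divisor of its coefficients. Then
$$
G\,\Lap F=\frac\alpha\delta\,\Lap(FG)-\frac\alpha\beta\,F\,\Lap G\equiv0\pmod p,
$$
and Lemma \ref{lem:gauss}, applied to $G$ and $D_F\Lap F$, gives $\Lap F\equiv0$. The case of $\beta$ is symmetric. Statements (1)--(3) are special cases, because $\delta=\alpha-\ell=\beta-k$.
\end{proof}

\section{Examples}\label{sec:examples}

We recall two of the many applications in \cite[\S4]{WW}, where the forms below are described. In both cases $\Gamma=\Orth^+(L)$ has no nonzero forms of weight two with trivial character. We write $U$ for the even unimodular lattice of signature $(1,1)$.

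\subsection{Siegel modular forms}
For $L=2U\oplus A_1$, Igusa's form factors as $\Phi_{35}=\Psi_5\Phi_{30}$. The factors vanish simply on the Humbert surfaces of invariants one and four respectively. Here $(\alpha,\beta,\delta)=-\frac12(9,59,69)$, and \eqref{eq:main} reads
$$
\frac{\Lap\Phi_{35}}{69\,\Phi_{35}}=\frac{\Lap\Psi_5}{9\,\Psi_5}+\frac{\Lap\Phi_{30}}{59\,\Phi_{30}}.
$$
So $\Psi_5$, $\Phi_{30}$ and $\Phi_{35}$ are singular modulo $3$, $59$ and $23$ respectively. The last statement is \eqref{eq:igusa}.

\subsection{Hermitian modular forms}
The lattice $L=2U\oplus A_2$ carries reflective forms $\Psi_9$ and $\Phi_{45}$ with simple and disjoint zeros. Now $(\alpha,\beta,\delta)=-(8,44,53)$, so $\Psi_9$, $\Phi_{45}$ and $\Psi_9\Phi_{45}$ are singular modulo $2$, $11$ and $53$ respectively.

\section{Further examples from quasi-pullbacks}\label{sec:further}

The forms in \cite[Theorems 5.1 and 5.3]{WW} fall outside Theorem \ref{thm:main}. We deduce their congruences from Borcherds' form $\Phi_{12}$. Let $N$ be a Niemeier lattice, and call a lattice vector $r$ a \emph{root} if $Q(r)=1$. Let $S\subset N$ be a primitive sublattice of positive rank. Assume that the set $R$ of roots of $N$ orthogonal to $S$ spans $V=S^\perp\otimes\CC$. For $w\in V$ put $P(w)=\prod_{r>0}\latt{r,w}$, the product over the positive roots of $R$. We use three known facts.

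\begin{itemize}
\item[(i)] There is a form $\Phi_{12}$ of weight $12$ and character $\det$ for $\Orth^+(2U\oplus N)$ whose divisor is the sum of the $r^\perp$ over all pairs of roots $\pm r$. Its Fourier coefficients are integers and are supported on isotropic vectors of $U\oplus N$. Each Weyl chamber of $U\oplus N$ has a Weyl vector, which has product $-1$ with all its simple roots, and the coefficient at this vector is $\pm1$ \cite{Bor90,Bor95}.
\item[(ii)] The \emph{quasi-pullback} $F_S(Z)=\big(\Phi_{12}(Z+\frac{w}{2\pi i})/P(w)\big)\big|_{w=0}$ is a nonzero modular form of weight $12+|R|/2$ for a subgroup of finite index in $\Orth^+(2U\oplus S)$ \cite{BKPS}.
\item[(iii)] Consider finite integral combinations of the functions $e^{\latt{\mu,w}}$, where $\mu$ is a weight of $R$. Any such combination that is alternating under the Weyl group $W(R)$ is the product of an invariant one with the Weyl denominator $\prod_{r>0}2\sinh(\latt{r,w}/2)$ \cite[Ch.~VI, \S3.3]{Bou}.
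\end{itemize}

The next proof is modeled on the classical derivation of the dimension and Dynkin index of a representation from its character. The Laplace equation of a singular product is also used along its divisor in \cite{WWs}.

\begin{proposition}\label{prop:pullback}
Let $R_j$ be the irreducible components of $R$, and put $d_j=\operatorname{rank}R_j+|R_j|$. Then $F_S$ has coprime integral Fourier coefficients, and it is singular modulo every prime $p\nmid6\det S$ that divides all the $d_j$.
\end{proposition}

\begin{proof}
Write $\Phi_{12}(Z+\frac w{2\pi i})=\sum_{\lambda\in U\oplus S'}\phi_\lambda(w)e^{2\pi i\latt{\lambda,Z}}$. By (i), $\phi_\lambda$ is an alternating integral combination of the $e^{\latt{\mu,w}}$ with $Q(\mu)=-Q(\lambda)$. In particular $\Box\phi_\lambda=-Q(\lambda)\phi_\lambda$, where $\Box$ now denotes the Laplace operator of $V$. Since $\phi_\lambda/P$ is $W(R)$-invariant,
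$$
\phi_\lambda(w)=P(w)\Big(a_{F_S}(\lambda)+\sum_jb_jQ(w_j)+O(|w|^3)\Big),
$$
where $w_j$ is the component of $w$ in the span of $R_j$. From (iii) and $2\sinh(t/2)=t(1+t^2/24+\cdots)$ we get $a_{F_S}(\lambda)\in\ZZ$ and, by evaluating the quadratic term at a root of $R_j$, also $24b_j\in\ZZ$.

The polynomial $\Box P$ is alternating of degree less than $\deg P$, so it is zero. As $P$ has degree $|R_j|/2$ in $w_j$, the product rule behind \eqref{eq:key} gives $\Box(Q(w_j)P)=\frac12d_jP$. The terms of degree $\deg P$ in $\Box\phi_\lambda=-Q(\lambda)\phi_\lambda$ now yield
$$
-Q(\lambda)\,a_{F_S}(\lambda)=\frac12\sum_jd_jb_j\equiv0\pmod p.
$$
Since $D_{F_S}$ divides $2\det S$, the form $F_S$ is singular modulo $p$.

For coprimality, take a Weyl chamber of $U\oplus N$ whose closure contains a generic vector of negative norm in $(U\oplus S)\otimes\RR$. Its simple roots include a base of $R$. Its Weyl vector is therefore $\lambda-\rho$, where $\lambda\in U\oplus S'$ and $\rho$ is the Weyl vector of that base. The regular weights of $R$ with the same norm as $\rho$ form a single $W(R)$-orbit. So $\phi_\lambda$ is the Weyl denominator up to sign, and $a_{F_S}(\lambda)=\pm1$.
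\end{proof}

We apply this in four cases. Each $S$ is primitive because it has no proper even overlattice.
$$
\begin{array}{c|c|c|c|c|c}
S&\text{roots of }N&R&\text{weight of }F_S&d_j&p\\ \hline
E_6&4E_6&3E_6&120&78&13\\
E_7&E_7\oplus A_{17}&A_{17}&165&323&17,\ 19\\
E_8&3E_8&2E_8&252&248&31\\
D_{11}&D_{24}&D_{13}&168&325&5,\ 13
\end{array}
$$
For $L=2U\oplus S$, let $\mathcal H(m)$ be the sum of the divisors $r^\perp$ over the pairs $\pm r\in L'$ with $Q(r)=m$. The Borcherds products considered in \cite[\S5]{WW} are indexed by their weights. They are $\Phi_{120}$, $\Phi_{165}$, $\Phi_{252}$ for $S=E_6,E_7,E_8$, each with divisor $\mathcal H(1)$, and $\Phi_{142}$, $\Psi_1$ for $S=D_{11}$, with divisors $\mathcal H(1)+26\mathcal H(3/8)$ and $\mathcal H(1/2)-\mathcal H(3/8)$.

\begin{corollary}[{\cite[Theorems 5.1 and 5.3]{WW}}]
The form $\Phi_{120}$ is singular modulo $13$, the form $\Phi_{165}$ modulo $17$ and $19$, and the form $\Phi_{252}$ modulo $31$. Moreover, $\Phi_{142}$ is singular modulo $13$ and $\Psi_1\Phi_{142}$ is singular modulo $5$.
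\end{corollary}

\begin{proof}
The first three forms are known to be quasi-pullbacks (see \cite{GN}). Indeed, $F_S$ vanishes on $\mathcal H(1)$ and has the same weight as the product $\Phi_k$ in question, so $F_S/\Phi_k$ is constant. Both forms have coprime integral coefficients, so $F_S=\pm\Phi_k$.

Let $S=D_{11}$. The only vectors of $D_{13}'$ with $Q<1$ are zero and $26$ vectors with $Q=1/2$. By (i), the divisor of $F_S$ is then $\mathcal H(1)+26\mathcal H(1/2)$, which is the divisor of $\Phi_{142}\Psi_1^{26}$. For the holomorphic products $\Phi=\Phi_{142}$ and $\Theta=\Psi_1\Phi_{142}$ this means
$$
F_S\,\Phi^{25}=\pm\Theta\cdot\Theta^{25},\qquad\text{or equivalently}\qquad F_S\,\Phi^{26}=\pm\Phi\cdot\Theta^{26},
$$
where Lemma \ref{lem:gauss} determines the constant. All Fourier exponents lie in $\frac1{24}(U\oplus S')$. So for $p\geq5$ the product rule shows that $\Lap$ commutes modulo $p$ with multiplication by $\Phi^p$ and $\Theta^p$. By Proposition \ref{prop:pullback}, the first equation gives $\Theta^{25}\Lap\Theta\equiv0\pmod5$ and the second gives $\Theta^{26}\Lap\Phi\equiv0\pmod{13}$. Lemma \ref{lem:gauss} cancels the powers of $\Theta$.
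\end{proof}

\end{document}
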